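\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}

\title[The sharp phase range for convex sublevel sets]
{The Sharp Phase Range for Convex Sublevel Sets of the
Special Lagrangian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

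\begin{abstract}
For $n\ge2$ and $0<\Theta<n\pi/2$, we prove that the zero-Dirichlet solution
of the special Lagrangian equation has convex sublevel sets on all uniformly
convex domains in $\R^n$ if and only if $\Theta\le\pi/2$ or
$\Theta\ge(n-1)\pi/2$. At every other phase, a sublevel set can have any
finite number of components.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. The phase of a matrix $A\in\Sym(n)$ with eigenvalues
$\lambda_j(A)$ is
\[
 \F_n(A)=\sum_{j=1}^n\arctan\lambda_j(A)
 \in\Bigl(-\frac{n\pi}2,\frac{n\pi}2\Bigr).
\]
By Harvey and Lawson \cite{HL82}, the gradient graph of $u$ is special
Lagrangian when $\F_n(D^2u)$ is constant. We study the shape of the solution
of
\begin{equation}\label{eq:D}
 \begin{cases}
  \F_n(D^2u)=\Theta&\text{in }\Omega,\\
  u=0&\text{on }\partial\Omega,
 \end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded convex domain. Since $\F_n$ is odd and
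$\Theta=0$ gives $u=0$, we take $0<\Theta<n\pi/2$.

The classical theory of \eqref{eq:D} goes back to Caffarelli, Nirenberg and
Spruck \cite{CNS}. For every phase, the comparison principle holds between
semicontinuous viscosity subsolutions and supersolutions on bounded domains,
and \eqref{eq:D} has a unique viscosity solution
$u_\Omega\in C(\overline\Omega)$ when $\Omega$ is smooth and uniformly convex
\cite{HL09}. This solution is negative in $\Omega$. It is smooth in $\Omega$
if $\Theta$ is at least the critical phase $(n-2)\pi/2$ \cite{WY14,Lu}, which
is also the threshold for convexity of the level set of the operator
\cite{Yuan}. Below the critical phase, viscosity solutions of the equation can
be singular \cite{NV,WY13,MS}.

For which pairs $(n,\Theta)$ does convexity of $\Omega$ pass to the sets
$\{u_\Omega<c\}$? It does if $\Theta\ge(n-1)\pi/2$, because then
$D^2u_\Omega>0$. Zhang and Zhou \cite{ZZ} proved power convexity in the
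plane. For $(n,\Theta)=(3,\pi/2)$ the equation is $\sigma_2(D^2u)=1$, and
$-\sqrt{-u_\Omega}$ is convex by Ma and Xu \cite{MaXu} and Salani
\cite{Salani}. The corresponding result for the $2$-Hessian equation is now
known in all dimensions \cite{LMS,LMQS}, but for $n\ge4$ that equation is no
longer special Lagrangian.

In the negative direction, Qiu \cite{Qiu} found, for $n=3$ and each
$\Theta\in(\pi/2,\pi)$, a uniformly convex domain on which one sublevel set is
not convex. Counterexamples on long convex domains are also known for the
constant mean curvature equation \cite{Wang}, for semilinear equations
\cite{Zhang}, for translators \cite{LLMQ}, and for the $3$-Hessian equation in
$\R^4$ \cite{LMQS}. To our knowledge, the question for \eqref{eq:D} was open
for $n=3$, $\Theta<\pi/2$, and for $n\ge4$, $\Theta<(n-1)\pi/2$. We answer it
for all $n$ and $\Theta$.

\begin{theorem}\label{thm:main}
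Let $n\ge2$ and $0<\Theta<n\pi/2$. The following are equivalent, where
$\Omega$ ranges over the smooth, bounded, uniformly convex domains in $\R^n$.
\begin{enumerate}
\item[(i)] $\Theta\le\pi/2$ or $\Theta\ge(n-1)\pi/2$.
\item[(ii)] For every $\Omega$, the function $-\sqrt{-u_\Omega}$ is convex.
\item[(iii)] For every $\Omega$, all sublevel sets of $u_\Omega$ are convex.
\item[(iv)] For every $\Omega$, all sublevel sets of $u_\Omega$ are connected.
\end{enumerate}
\end{theorem}

Thus the theorem of Ma and Xu extends to higher dimensions at the phase
$\pi/2$, and it fails at the critical phase for every $n\ge4$. Each half of
Theorem~\ref{thm:main} follows from a stronger statement. For the intermediate
phases, the topology of a sublevel set can be prescribed.

\begin{theorem}\label{thm:negative}
Let $n\ge3$ and $\pi/2<\Theta<(n-1)\pi/2$, and put
\[
 d=\Bigl\lfloor\frac{2\Theta}{\pi}\Bigr\rfloor+1,\qquad k=n-d\ge1.
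\]
Let $G\subset\R^k$ be any nonempty bounded open set with smooth boundary.
Then there is a bounded, uniformly convex domain $\Omega\subset\R^n$ with real
analytic boundary such that $u_\Omega$ is real analytic on $\overline\Omega$
and, for some negative regular value $c$,
\[
 \{u_\Omega<c\}\quad\text{is diffeomorphic to}\quad G\times\R^d.
\]
\end{theorem}

In particular, $u_\Omega$ can have arbitrarily many local minima. Already for
$n=3$ this strengthens the theorem of \cite{Qiu}. The dimension $k$ is
optimal; see Remark~\ref{rem:Morse}.

For small phases, \eqref{eq:D} has a unique viscosity solution on every
bounded convex domain (Lemma~\ref{lem:existence}), and the solutions on
different domains satisfy a concavity inequality.

\begin{theorem}\label{thm:positive}
Let $n\ge2$ and $0<\Theta\le\pi/2$. Let $\Omega_0,\Omega_1\subset\R^n$ be
bounded convex domains, $0<\tau<1$, and
$\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1$. Then, for $x_0\in\Omega_0$ and
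$x_1\in\Omega_1$,
\begin{equation}\label{eq:Minkowski}
 \sqrt{-u_{\Omega_\tau}\bigl((1-\tau)x_0+\tau x_1\bigr)}
 \ge(1-\tau)\sqrt{-u_{\Omega_0}(x_0)}+\tau\sqrt{-u_{\Omega_1}(x_1)}.
\end{equation}
In particular, $-\sqrt{-u_\Omega}$ is convex on every bounded convex domain
$\Omega$.
\end{theorem}

These phases are subcritical unless $n=2$ or $(n,\Theta)=(3,\pi/2)$, and we
neither assume nor prove that the solution is smooth. The exponent $1/2$ is
optimal except when $(n,\Theta)=(2,\pi/2)$; see Remark~\ref{rem:exponent}.

The proof of Theorem~\ref{thm:negative} follows the plan of Qiu \cite{Qiu}:
perturb a radial solution in the cross-sections by harmonic polynomials,
cancel the resulting curvature of the zero level by a harmonic extension, add
a convex cap, and stretch the remaining variables as in \cite{Wang,Zhang}. We
replace his planar Legendre transform by a second-order expansion that works
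in every dimension. We then observe that the minimum over the cross-sections
can be prescribed freely, and we correct the model to an exact solution by a
contraction argument. For Theorem~\ref{thm:positive} we use the convex
envelope method of Alvarez, Lasry and Lions \cite{ALL}, combined with
Minkowski addition as in \cite{Salani}. The new ingredient is the matrix
convexity in Proposition~\ref{prop:matrix}, which plays the role that
hyperbolic polynomials play for $\sigma_2$ in \cite{LMS,LMQS}.

\section{Construction for the intermediate phases}

Let $\Theta,d,k,G$ be as in Theorem~\ref{thm:negative}. Then $d\ge2$ and
\[
 \frac{d\pi}4<\Theta<\frac{d\pi}2.
\]
The first inequality is the hypothesis when $d=2$, and it follows from
$\Theta\ge(d-1)\pi/2$ when $d\ge3$. Hence
\begin{equation}\label{eq:t}
 t:=\tan\frac\Theta d>1,\qquad \beta:=\frac1{1+t^2}<\frac12.
\end{equation}
We write points as $(s,z)\in\R^k\times\R^d$. A subscript $\sigma\in\R^k$
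denotes the derivative in $s$ in the direction $\sigma$.

After a dilation, $\overline G\subset\{|s|<1/2\}$. Fix $g\in C^\infty(\R^k)$
such that $G=\{g<0\}$, zero is a regular value of $g$, and $g$ is a positive
constant on $\{|s|\ge1/2\}$. Multiplying $g$ by a small positive number, we
arrange that $D^2g\ge-I$.

\subsection{Approximate $d$-dimensional sections}

Let $\langle\cdot\rangle$ denote the average over the unit sphere of $\R^d$.
A homogeneous harmonic polynomial $h$ of degree $m$ satisfies
$\langle|Dh|^2\rangle=m(2m+d-2)\langle h^2\rangle$, so
\[
 \bigl\langle(z\cdot Dh-h)^2-\beta|Dh|^2\bigr\rangle
 =\bigl[(m-1)^2-\beta m(2m+d-2)\bigr]\langle h^2\rangle.
\]
By \eqref{eq:t}, the bracket is positive for large $m$. This is the only use
of $\Theta>d\pi/4$. Choose large integers $2\le m_1<\dots<m_k$, and let $H_i$
be a multiple of $\operatorname{Re}(z_1+\ii z_2)^{m_i}$ for which the average
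above equals $2t$. Set
\[
 H(s,z)=\sum_{i=1}^ks_iH_i(z),\qquad
 E(s,z)=(z\cdot D_zH-H)^2-\beta|D_zH|^2.
\]
Let $\widehat E(s,\cdot)$ be the harmonic polynomial that agrees with
$E(s,\cdot)$ on $\{|z|=1\}$. Both $E$ and $\widehat E$ are quadratic forms in
$s$. Homogeneous harmonic polynomials of different degrees are orthogonal on
the sphere, and so are their gradients. The mean value property therefore
gives
\begin{equation}\label{eq:mean}
 \widehat E(s,0)=\langle E(s,\cdot)\rangle=2t|s|^2.
\end{equation}
Define
\[
 K(s,z)=\frac{t\beta}2|D_zH|^2-\frac1{2t}\widehat E(s,z)+|s|^2+g(s).
\]

\begin{lemma}[The local model]\label{lem:model}
The functions $H$ and $K$ have the following properties.
\begin{enumerate}
\item[(a)] $\Delta_zH=0$ and $\Delta_zK=t\beta|D_z^2H|^2$.
\item[(b)] $H(s,0)=0$, $D_zH(s,0)=0$, and $K(s,0)=g(s)$.
\item[(c)] If $|z|=|\sigma|=1$ and $\xi\in\R^d$ satisfies
$t\,z\cdot\xi=-H(\sigma,z)$, then, for every $s$,
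\[
 t|\xi|^2+2D_zH(\sigma,z)\cdot\xi+K_{\sigma\sigma}(s,z)\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\Delta_z|D_zH|^2=2|D_z^2H|^2$, and (b) follows from
$m_i\ge2$ and \eqref{eq:mean}. For (c), put $h=H(\sigma,\cdot)$. Since
$\widehat E=E$ on the sphere and $t\beta+\beta/t=1/t$,
\[
 K_{\sigma\sigma}
 =t\beta|Dh|^2-\frac1tE(\sigma,z)+2+g_{\sigma\sigma}
 \ge\frac{|Dh|^2-(z\cdot Dh-h)^2}{t}+1.
\]
The component of $t\xi+Dh$ along $z$ is $z\cdot Dh-h$. Hence
\[
 t|\xi|^2+2Dh\cdot\xi=\frac{|t\xi+Dh|^2-|Dh|^2}{t}
 \ge\frac{(z\cdot Dh-h)^2-|Dh|^2}{t}.
\]
Adding the two inequalities proves (c).
\end{proof}

As a cap we use the convex function
\[
 \Phi(s)=t\rho^6,\qquad \rho=\max\{|s|^2-1,0\},
\]
which is of class $C^5$. For $|\sigma|=1$ we have
$\Phi_\sigma=12t\rho^5s\cdot\sigma$ and
$\Phi_{\sigma\sigma}=12t\rho^5+120t\rho^4(s\cdot\sigma)^2$. Thus
\begin{equation}\label{eq:cap}
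 \Phi_{\sigma\sigma}\ge12t\rho^5,\qquad
 \Phi_\sigma^2\le\frac65\,\Phi\,\Phi_{\sigma\sigma}.
\end{equation}
On the cylinder $\mathcal C=\{|s|<2,\ |z|<2\}$, set
\begin{equation}\label{eq:V}
 V_\delta(s,z)=\frac t2(|z|^2-1)+\Phi(s)+\delta H(s,z)+\delta^2K(s,z).
\end{equation}
In the rest of this section, all constants are independent of $\delta$.

\subsection{Anisotropic rescaling and correction}

\begin{proposition}[An exact solution]\label{prop:exact}
Let $\delta>0$ be small and $\e=\delta^2$. There is a function
$U_\delta\in C^2(\overline{\mathcal C})$, real analytic in $\mathcal C$, such
that
\begin{equation}\label{eq:close}
 \|U_\delta-V_\delta\|_{C^2(\overline{\mathcal C})}\le C\delta^3
\end{equation}
and $u(X,z)=U_\delta(\e X,z)$ solves $\F_n(D^2u)=\Theta$ wherever
$(\e X,z)\in\mathcal C$.
\end{proposition}

\begin{proof}
On the infinite cylinder $Z=\R^k\times\{|z|<2\}$, with coordinates $(X,z)$,
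consider the norms
\[
 \|f\|_j=\sum_{|\gamma|\le2}\e^{-|\gamma|}
 \|\partial_X^\gamma f\|_{C^{j,1/2}(\overline Z)},\qquad j=0,2.
\]
The Leibniz rule gives $\|f_1f_2\|_0\le C\|f_1\|_0\|f_2\|_0$. Also, the
function $(X,z)\mapsto f(\e X,z)$ has $\|\cdot\|_0$-norm at most
$C\|f\|_{C^3}$.

Let $L=\Delta_X+\beta\Delta_z$. By the barrier $4-|z|^2$ and the Schauder
estimates, for each $f\in C^{0,1/2}(\overline Z)$ there is a unique bounded
solution $w=L^{-1}f$ of $Lw=f$ that vanishes on $\partial Z$, and
$\|w\|_{C^{2,1/2}}\le C\|f\|_{C^{0,1/2}}$. The operator $L^{-1}$ commutes with
translations in $X$. Taking difference quotients, we see that it commutes with
$\partial_X$. Therefore
\begin{equation}\label{eq:inverse}
 \|L^{-1}f\|_2\le C\|f\|_0.
\end{equation}

Let $M_0=\diag(0_k,tI_d)$. The function $\F_n$ is real analytic,
$\F_n(M_0)=\Theta$, and
\[
 \F_n(M_0+N)=\Theta+\tr\bigl(\diag(I_k,\beta I_d)N\bigr)+Q(N),
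\]
where $Q$ is a convergent power series in the entries of $N$ with no terms of
degree less than two. By the product inequality,
\begin{equation}\label{eq:Q}
 \|Q(N)-Q(N')\|_0\le C(\|N\|_0+\|N'\|_0)\|N-N'\|_0
\end{equation}
for matrix-valued functions $N,N'$ of small norm.

Choose $\chi\in C_c^\infty(\R^k)$ with $\chi=1$ on $\{|s|\le2\}$. Put
$\widetilde H=\chi(s)H$ and $\widetilde K=\chi(s)^2K$; these functions still
satisfy Lemma~\ref{lem:model}(a). Define
\[
 W(X,z)=\frac t2(|z|^2-1)
 +\bigl(\chi\Phi+\delta\widetilde H+\delta^2\widetilde K\bigr)(\e X,z).
\]
In the norm $\|\cdot\|_0$ we have $D_X^2W=O(\e^2)$ and
$D_XD_zW=O(\e\delta)$. Hence
\[
 N_0:=D^2W-M_0
 =\diag\bigl(0_k,\ \delta D_z^2\widetilde H+\delta^2D_z^2\widetilde K\bigr)
 +O(\delta^3).
\]
For $B\in\Sym(d)$, the expansion of the arctangent at $t$ gives
\[
 \F_d(tI+B)=\Theta+\beta\tr B-t\beta^2\tr B^2+O(|B|^3).
\]
Consequently, again in the norm $\|\cdot\|_0$,
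\[
 R:=\F_n(D^2W)-\Theta
 =\delta\beta\Delta_z\widetilde H
 +\delta^2\beta\bigl(\Delta_z\widetilde K-t\beta|D_z^2\widetilde H|^2\bigr)
 +O(\delta^3)=O(\delta^3).
\]

The function $u=W+w$ solves $\F_n(D^2u)=\Theta$ in $Z$ provided that
\[
 w=-L^{-1}\bigl(R+Q(N_0+D^2w)-Q(N_0)\bigr).
\]
Since $\|N_0\|_0\le C\delta$, estimates \eqref{eq:inverse} and \eqref{eq:Q}
show that the right-hand side is a contraction of the ball
$\{\|w\|_2\le C_1\delta^3\}$, if $C_1$ is large and then $\delta$ is small.
Let $w$ be its fixed point and put $U_\delta(s,z)=u(s/\e,z)$. On $\mathcal C$
we have $U_\delta-V_\delta=w(s/\e,z)$, so the weights in $\|w\|_2$ give
\eqref{eq:close}. Finally, $u$ is a $C^{2,1/2}$ solution of an analytic
elliptic equation. It is therefore real analytic in $Z$ \cite{Morrey}.
\end{proof}

\subsection{Closing the zero level}

\begin{lemma}[Uniform convexity]\label{lem:domain}
For small $\delta$, the set $\{U_\delta<0\}$ is a uniformly convex domain with
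real analytic boundary, and its closure lies in $\mathcal C$.
\end{lemma}

\begin{proof}
As $\delta\to0$, the functions $U_\delta$ converge in
$C^2(\overline{\mathcal C})$ to $V_0=\frac t2(|z|^2-1)+\Phi(s)$. The limit is
convex, is positive on $\partial\mathcal C$, and equals $-t/2$ at the origin.
In particular, $x\cdot DV_0(x)\ge V_0(x)+t/2$. For small $\delta$, it follows
that $U_\delta(0)<0$, that $U_\delta>0$ on $\partial\mathcal C$, and that
$x\cdot DU_\delta>0$ on $\{U_\delta=0\}$. Every ray from the origin thus meets
$\{U_\delta=0\}$ exactly once, and transversally. So this set is an analytic
hypersurface diffeomorphic to a sphere. By Hadamard's theorem, it remains to
show that $D^2U_\delta$ is positive definite on its tangent spaces.

Suppose that this fails along a sequence $\delta\to0$, at points $(s,z)$ and
for nonzero tangent vectors $(\sigma,\zeta)$. We omit the index of the
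sequence. Since $H$ is linear in $s$, \eqref{eq:V} and \eqref{eq:close} give
\begin{equation}\label{eq:Hessian}
\begin{split}
 0\ge{}&t|\zeta|^2+\Phi_{\sigma\sigma}
 +2\delta D_zH(\sigma,z)\cdot\zeta+\delta^2K_{\sigma\sigma}\\
 &+O\bigl(\delta|\zeta|^2+\delta^2|\sigma||\zeta|+\delta^3|\sigma|^2\bigr).
\end{split}
\end{equation}
Hence $|\zeta|^2+\Phi_{\sigma\sigma}\le C\delta^2|\sigma|^2$. We may therefore
normalize $|\sigma|=1$ and write $\zeta=\delta\xi$ with $\xi$ bounded. By
\eqref{eq:cap},
\[
 \Phi(s)\to0,\qquad \Phi_\sigma(s)=o(\delta).
\]
The first relation and $U_\delta(s,z)=0$ imply $|z|\to1$. The tangency
condition reads
\[
 \Phi_\sigma+\delta H(\sigma,z)+\delta t\,z\cdot\xi+O(\delta^2)=0,
\]
so the second relation implies $t\,z\cdot\xi+H(\sigma,z)\to0$.

Pass to a subsequence along which $(s,z,\sigma,\xi)$ converges. Drop the
nonnegative term $\Phi_{\sigma\sigma}$ from \eqref{eq:Hessian} and divide by
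$\delta^2$. The limit point satisfies the hypotheses of
Lemma~\ref{lem:model}(c), and
\[
 t|\xi|^2+2D_zH(\sigma,z)\cdot\xi+K_{\sigma\sigma}(s,z)\le0.
\]
This is a contradiction.
\end{proof}

\subsection{Proof of the theorem for intermediate phases}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\delta$ be small, and put
\[
 \Omega=\{(X,z):(\e X,z)\in\mathcal C,\ U_\delta(\e X,z)<0\},
 \qquad c=-\frac t2.
\]
By Lemma~\ref{lem:domain}, $\Omega$ is bounded and uniformly convex, with
analytic boundary. By Proposition~\ref{prop:exact} and uniqueness,
$u_\Omega(X,z)=U_\delta(\e X,z)$. It suffices to study the level $c$ of
$U_\delta$.

We have $D_z^2U_\delta\ge\frac t2I$ and $D_sD_zU_\delta=O(\delta)$ in
$\mathcal C$. By Lemma~\ref{lem:model}(b), $D_zU_\delta(s,0)=O(\delta^2)$.
Thus $U_\delta(s,\cdot)$ has a unique minimum point $z(s)=O(\delta^2)$, which
depends smoothly on $s$. The function $\mu(s)=U_\delta(s,z(s))$ satisfies
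\[
 \mu(s)=U_\delta(s,0)+O(\delta^4),\qquad
 D\mu(s)=D_sU_\delta(s,z(s))=D_sU_\delta(s,0)+O(\delta^3).
\]
Using Lemma~\ref{lem:model}(b) once more, we obtain
\[
 g_\delta:=\frac{\mu-c}{\delta^2}=\frac{\Phi}{\delta^2}+g+O(\delta)
 \quad\text{in }C^1(\{|s|<2\}).
\]
Hence $g_\delta>0$ for $|s|\ge1/2$, while $g_\delta\to g$ in
$C^1(\{|s|\le1\})$. For small $\delta$, all the functions
$(1-\tau)g+\tau g_\delta$, $0\le\tau\le1$, have zero as a regular value and
are positive for $|s|\ge1/2$. Therefore $G_\delta=\{g_\delta<0\}$ is
diffeomorphic to $G$. A critical point of $U_\delta$ at the level $c$ would
have $z=z(s)$, $g_\delta(s)=0$ and $Dg_\delta(s)=0$, so $c$ is a regular
value.

The section of $\{U_\delta<c\}$ over $s$ is nonempty exactly when
$s\in G_\delta$. It is then a convex set, and $U_\delta(s,\cdot)$ increases
from $\mu(s)$ to $c$ along each ray from $z(s)$. It follows that
\[
 (s,z)\longmapsto\Bigl(s,\frac{z-z(s)}{c-U_\delta(s,z)}\Bigr)
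\]
is a bijection of $\{U_\delta<c\}$ onto $G_\delta\times\R^d$. Its Jacobian is
positive because $(z-z(s))\cdot D_zU_\delta\ge0$. Hence it is a
diffeomorphism.
\end{proof}

\begin{remark}\label{rem:Morse}
Theorem~\ref{thm:negative} produces sublevel sets with arbitrarily large Betti
numbers in the degrees $0,\dots,k-1$. No higher degree can occur for a smooth
solution $u$ of \eqref{eq:D} on a convex domain. Indeed,
$\Theta\ge(d-1)\pi/2$ forces $D^2u$ to have at least $d$ positive eigenvalues.
If $c<0$ is a regular value, Morse theory applied to a small perturbation of
$u$ builds the contractible set $\Omega$ from $\{u\le c\}$ by attaching cells
of dimension at most $k$. So the homology of $\{u<c\}$ vanishes in all degrees
$j\ge k$.
\end{remark}

\section{Convexity for small phases}

From here until the last subsection, $0<\Theta\le\pi/2$. We write $\F=\F_n$,
and we recall that $D\F(M)[X]=\tr\bigl((I+M^2)^{-1}X\bigr)$.

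\subsection{A convex set of matrices}

\begin{lemma}[A trace inequality]\label{lem:trace}
Let $M\in\Sym(n)$ and $p\in\R^n$ satisfy
\begin{equation}\label{eq:Mp}
 M+pp^\T>0,\qquad \F(M)\le\frac\pi2.
\end{equation}
If $\tr M>0$, then
\[
 (\tr M)\,p^\T Mp\le|p|^2+|Mp|^2.
\]
\end{lemma}

\begin{proof}
Take $M=\diag(\lambda_1,\dots,\lambda_n)$ with
$\lambda_1\ge\dots\ge\lambda_n$. Since $M$ is positive definite on $p^\perp$,
we have $\lambda_{n-1}>0$. The assertion is $\sum_ic_ip_i^2\ge0$, where
\[
 c_i=1+\lambda_i^2-\lambda_i\tr M=1-\lambda_i\sum_{j\ne i}\lambda_j.
\]
The tangent is superadditive on $[0,\pi/2)$. Thus, for $a_j\ge0$ and
$0<\theta<\pi/2$,
\begin{equation}\label{eq:tan}
 \sum_j\arctan a_j\le\frac\pi2-\theta
 \quad\Longrightarrow\quad \sum_ja_j\le\cot\theta.
\end{equation}

Suppose first that $\lambda_n\ge0$. If $\lambda_i=0$, then $c_i=1$. Otherwise
\eqref{eq:tan} with $\theta=\arctan\lambda_i$ gives $c_i\ge0$.

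Suppose now that $\lambda_n=-\mu<0$. Then $c_n>0$, because $\tr M>0$. From
$\det M<0$ and $\det(M+pp^\T)=(1+p^\T M^{-1}p)\det M>0$ we get
\[
 \frac{p_n^2}{\mu}>\sum_{i<n}\frac{p_i^2}{\lambda_i}.
\]
Therefore
\[
 \sum_{i=1}^nc_ip_i^2\ge\sum_{i<n}\frac{p_i^2}{\lambda_i}
 (\lambda_ic_i+\mu c_n).
\]
For $i<n$ put $T_i=\sum_{j\ne i,n}\lambda_j\ge0$. Substituting
$\tr M=\lambda_i-\mu+T_i$, we find
\[
 \lambda_ic_i+\mu c_n
 =(\lambda_i+\mu)\bigl[1+\lambda_i\mu-(\lambda_i-\mu)T_i\bigr].
\]
The bracket is positive if $\lambda_i\le\mu$. If $\lambda_i>\mu$, apply
\eqref{eq:tan} with $\theta=\arctan\lambda_i-\arctan\mu$. It gives
$T_i\le\cot\theta=(1+\lambda_i\mu)/(\lambda_i-\mu)$, so the bracket is again
nonnegative.
\end{proof}

\begin{lemma}[Positivity on traceless matrices]\label{lem:traceless}
Assume \eqref{eq:Mp}, and put
\[
 C=(M+pp^\T)^{-1},\qquad S=(I+M^2)^{1/2},\qquad N=SCS-M.
\]
Then $\tr(NY^2)\ge0$ for every $Y\in\Sym(n)$ with $\tr Y=0$.
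\end{lemma}

\begin{proof}
Let $q=p^\T Mp$. Replacing $p$ by $(1+\eta)p$, $\eta>0$, preserves
\eqref{eq:Mp}, so by continuity we may assume $q\ne1$. Since $S$ commutes with
$M$,
\[
 N=SC(S^2-C^{-1}M)S^{-1}=SC(I-pp^\T M)S^{-1}.
\]
Hence $\det N=(1-q)\det C$. The identity
\[
 (I-pp^\T M)\Bigl(M+\frac{pp^\T S^2}{1-q}\Bigr)=M+pp^\T=C^{-1}
\]
then yields
\begin{equation}\label{eq:Ninverse}
 N^{-1}=M+\frac{(Sp)(Sp)^\T}{1-q}.
\end{equation}

If $q<1$, then $N^{-1}\ge M$ has at least $n-1$ positive eigenvalues and a
positive determinant. So $N>0$, and the lemma follows.

If $q>1$, then $N^{-1}$ is positive definite on $p^\perp\cap(Sp)^\perp$ and
has a negative determinant. So $N$ has exactly one negative eigenvalue. Choose
an orthonormal basis in which $N=\diag(\nu_1,\dots,\nu_n)$, with $\nu_n<0$. By
\eqref{eq:Ninverse},
\[
 \tr N^{-1}=\tr M-\frac{|p|^2+|Mp|^2}{q-1}<0.
\]
Here the inequality is clear if $\tr M\le0$, and otherwise it follows from
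Lemma~\ref{lem:trace}. Thus $\sum_{i<n}\nu_i^{-1}<|\nu_n|^{-1}$. In
particular, $\nu_i+\nu_j>0$ for all $i\ne j$. Moreover, $\tr Y=0$ and the
Cauchy--Schwarz inequality give
\[
 |\nu_n|Y_{nn}^2=|\nu_n|\Bigl(\sum_{i<n}Y_{ii}\Bigr)^2
 \le\sum_{i<n}\nu_iY_{ii}^2.
\]
Consequently
\[
 \tr(NY^2)=\sum_i\nu_iY_{ii}^2+\sum_{i<j}(\nu_i+\nu_j)Y_{ij}^2\ge0.
 \qedhere
\]
\end{proof}

\begin{proposition}[Inverse convexity]\label{prop:matrix}
For $0<\Theta\le\pi/2$ and every $p\in\R^n$, the set
\[
 \mathcal K_p=\bigl\{C\in\Sym(n):C>0,\ \F(C^{-1}-pp^\T)\le\Theta\bigr\}
\]
is convex.
\end{proposition}

\begin{proof}
Let $f(C)=\F(M)$, where $M=C^{-1}-pp^\T$, and define $S,N$ as in
Lemma~\ref{lem:traceless}. Along a line with direction $P\in\Sym(n)$, the
first two derivatives of $M$ are $X=-C^{-1}PC^{-1}$ and $2XCX$. With
$Y=S^{-1}XS^{-1}$, we obtain
\begin{align*}
 Df(C)[P]&=\tr(S^{-2}X)=\tr Y,\\
 D^2f(C)[P,P]&=2\tr(S^{-2}XCX)-2\tr(S^{-2}XS^{-2}MX)=2\tr(NY^2).
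\end{align*}
In particular, $Df(C)[I]<0$. By Lemma~\ref{lem:traceless},
\begin{equation}\label{eq:second}
 f(C)=\Theta,\quad Df(C)[P]=0
 \quad\Longrightarrow\quad D^2f(C)[P,P]\ge0.
\end{equation}

Suppose that $\mathcal K_p$ is not convex. Then there is a segment
$C_\tau=C_0+\tau P_0$, $0\le\tau\le1$, of positive definite matrices with
$f=\Theta$ at its endpoints and $f>\Theta$ in between. The function
$r\mapsto f(C_\tau+rI)$ is strictly decreasing and tends to
$\F(-pp^\T)\le0$ as $r\to\infty$. Hence there is a unique $r(\tau)\ge0$ with
$f(C_\tau+r(\tau)I)=\Theta$. By the implicit function theorem, $r$ is smooth.
It vanishes at $0$ and $1$ and is positive in between. Put $P=P_0+r'(\tau)I$.
Differentiating twice gives
\[
 Df[P]=0,\qquad D^2f[P,P]+r''Df[I]=0.
\]
By \eqref{eq:second}, $r''\ge0$. This is impossible.
\end{proof}

\subsection{The convex envelope}

Our convention is that a supersolution $u$ satisfies
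$\F(D^2\phi(x))\le\Theta$ whenever $\phi\in C^2$ and $u-\phi$ has a local
minimum at $x$. The set of the corresponding pairs $(D\phi(x),D^2\phi(x))$ is
denoted by $J^{2,-}u(x)$, and $\overline J^{2,-}u(x)$ is its closure in the
sense of \cite{CIL}. We write $A[\xi]=\xi^\T A\xi$.

\begin{lemma}[Existence]\label{lem:existence}
On every bounded convex domain $\Omega$, problem \eqref{eq:D} has a unique
viscosity solution $u_\Omega\in C(\overline\Omega)$.
\end{lemma}

\begin{proof}
Given a boundary point, choose coordinates centered at it in which
$\Omega\subset\{0<x_1<R,\ |x_2|<R\}$. Let
$b=\sqrt{x_1}\,(x_2^2-3R^2-2R)$. In $\Omega$ we have $b_{22}>0$ and
\[
 b_{11}b_{22}-b_{12}^2=\frac{3R^2+2R-3x_2^2}{2x_1}\ge1.
\]
Hence $\F(D^2b)\ge\pi/2\ge\Theta$. So $b$ is a nonpositive subsolution that
vanishes at the given point, while $0$ is a supersolution. Perron's method
\cite[Section~4]{CIL} and the comparison principle now give the result.
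\end{proof}

Put $v_\Omega=-\sqrt{-2u_\Omega}$. Comparison and scaling give
\begin{equation}\label{eq:scaling}
 v_{\Omega'}\le v_\Omega\ \text{ in }\Omega\ \text{ if }\Omega\subset\Omega',
 \qquad v_{a\Omega}(x)=a\,v_\Omega(x/a)\quad(a>0).
\end{equation}
On the ball $B_R$, the solution is $\frac12\tan(\Theta/n)(|x|^2-R^2)$.
Therefore $v_\Omega<0$ in $\Omega$. If a ball contained in $\Omega$ touches
$\partial\Omega$ at $x$, with inner normal $\nu$, then, for some $c>0$ and all
small $h>0$,
\begin{equation}\label{eq:slope}
 v_\Omega(x+h\nu)\le-c\sqrt h.
\end{equation}
For a negative continuous function $v$, the chain rule shows that $-v^2/2$ is
a supersolution if and only if
\begin{equation}\label{eq:super}
 \F\bigl(-v(x)A-pp^\T\bigr)\le\Theta
 \quad\text{for all $x$ and all }(p,A)\in J^{2,-}v(x).
\end{equation}
In that case the inequality also holds on $\overline J^{2,-}v(x)$.

Let $\Omega_0,\Omega_1,\tau$ be as in Theorem~\ref{thm:positive}, and write
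$v_i=v_{\Omega_i}$ for $i=0,1$. For $x\in\overline{\Omega_\tau}$, define
\begin{equation}\label{eq:envelope}
 w(x)=\min\sum_j\omega_jv_{i_j}(x_j).
\end{equation}
The minimum is over all finite families with $i_j\in\{0,1\}$,
$x_j\in\overline{\Omega_{i_j}}$ and $\omega_j>0$ such that
\[
 \sum_j\omega_jx_j=x,\qquad
 \sum_{i_j=0}\omega_j=1-\tau,\qquad \sum_{i_j=1}\omega_j=\tau.
\]
The graph of $w$ is the lower boundary of the compact convex set
\[
 (1-\tau)\operatorname{conv}(\operatorname{graph}v_0)
 +\tau\operatorname{conv}(\operatorname{graph}v_1).
\]
Thus the minimum is attained, and $w$ is convex and lower semicontinuous. It
is negative and continuous in $\Omega_\tau$. If some $x_j$ is an interior
point, then so is $x$. Hence $w=0$ on $\partial\Omega_\tau$.

\begin{proposition}[The envelope is a supersolution]\label{prop:envelope}
If $\Omega_0$ and $\Omega_1$ satisfy the interior ball condition, then
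$-w^2/2$ is a supersolution in $\Omega_\tau$.
\end{proposition}

\begin{proof}
We adapt the argument of \cite{ALL}. Let $x\in\Omega_\tau$, and let
$\phi\in C^2$ touch $w$ from below at $x$. Put $p=D\phi(x)$, $A=D^2\phi(x)$
and $r=-w(x)$. We must prove that $\F(rA-pp^\T)\le\Theta$.

Assume first that $A\ge0$, and take a minimizing family in
\eqref{eq:envelope}. For all $y_j\in\overline{\Omega_{i_j}}$,
\begin{equation}\label{eq:vary}
 \sum_j\omega_jv_{i_j}(y_j)\ge w\Bigl(\sum_j\omega_jy_j\Bigr),
\end{equation}
with equality at $y_j=x_j$. Since $w$ is convex, $p$ is a subgradient of $w$
at $x$. Varying one point at a time in \eqref{eq:vary}, we find that $x_j$
minimizes $v_{i_j}(y)-p\cdot y$ over $\overline{\Omega_{i_j}}$. By
\eqref{eq:slope}, $x_j$ is an interior point. Hence $r_j:=-v_{i_j}(x_j)>0$,
and $r=\sum_j\omega_jr_j$.

By \eqref{eq:vary}, the function
$\sum_j\omega_jv_{i_j}(y_j)-\phi(\sum_j\omega_jy_j)$ has a local minimum at
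$(x_j)_j$. Let $\mathcal A\ge0$ be the matrix of the quadratic form
$(\xi_j)_j\mapsto A[\sum_j\omega_j\xi_j]$. For every $\e>0$, the theorem on
sums \cite[Theorem~3.2]{CIL} provides matrices $A_j$ with
\[
 (p,A_j)\in\overline J^{2,-}v_{i_j}(x_j),\qquad
 \diag(\omega_jA_j)\ge\mathcal A-\e\mathcal A^2.
\]
Fix $\eta\in(0,1)$, and take $\e$ so small that
$\mathcal A-\e\mathcal A^2\ge(1-\eta)\mathcal A$. Then $A_j\ge0$, and
$\F(r_jA_j-pp^\T)\le\Theta$ by \eqref{eq:super}. It follows that
\[
 \F\bigl((1-\eta)r_jA_j-pp^\T\bigr)<\Theta.
\]
Indeed, $\F$ is strictly monotone, which covers the case $A_j\ne0$, and
$\F(-pp^\T)\le0$, which covers the case $A_j=0$. For small $\eta'>0$, the
positive definite matrices $B_j=(1-\eta)A_j+\eta'I$ therefore satisfy
\[
 (r_jB_j)^{-1}\in\mathcal K_p,\qquad
 \sum_j\omega_jB_j[\xi_j]\ge(1-\eta)^2A\Bigl[\sum_j\omega_j\xi_j\Bigr].
\]
Set $B=(\sum_j\omega_jB_j^{-1})^{-1}$. The choice $\xi_j=B_j^{-1}B\xi$ shows
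that $B\ge(1-\eta)^2A$. By Proposition~\ref{prop:matrix},
\[
 (rB)^{-1}=\sum_j\frac{\omega_jr_j}{r}\,(r_jB_j)^{-1}\in\mathcal K_p.
\]
Hence $\F\bigl((1-\eta)^2rA-pp^\T\bigr)\le\Theta$, and we let $\eta\to0$.

Now let $A$ be arbitrary. Subtracting $|y-x|^4$ from $\phi$, we may assume
that the local minimum of $w-\phi$ at $x$ is strict. The functions
\[
 w_\e(y)=\min_{y'\in\overline{\Omega_\tau}}
 \Bigl(w(y')+\frac{|y-y'|^2}{2\e}\Bigr)
\]
are convex and $C^{1,1}$, and they converge to $w$ locally uniformly in
$\Omega_\tau$. So $w_\e-\phi$ has local minimum points that tend to $x$. Make
each of them strict by a quartic term, and apply Alexandrov's theorem and
Jensen's lemma \cite[Appendix]{CIL}. We obtain points $y_\e\to x$ at which
$w_\e$ is twice differentiable, with
\[
 p_\e:=Dw_\e(y_\e)\to p,\qquad A_\e:=D^2w_\e(y_\e)\ge A-o(1)I.
\]
By convexity, $A_\e\ge0$. The minimum defining $w_\e(y_\e)$ is attained at
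$y_\e'=y_\e-\e p_\e$, and $h\mapsto w(y_\e'+h)-w_\e(y_\e+h)$ is smallest at
$h=0$. Thus $(p_\e,A_\e)\in J^{2,-}w(y_\e')$. The first case gives
\[
 \F\bigl(-w(y_\e')A_\e-p_\e p_\e^\T\bigr)\le\Theta.
\]
Since $\F$ is monotone and continuous, letting $\e\to0$ completes the proof.
\end{proof}

\subsection{Proof of the theorem for small phases}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Put $x=(1-\tau)x_0+\tau x_1$. If both domains satisfy the interior ball
condition, Proposition~\ref{prop:envelope} and the comparison principle give
$u_{\Omega_\tau}\le-w^2/2$. Hence
\[
 v_{\Omega_\tau}(x)\le w(x)\le(1-\tau)v_0(x_0)+\tau v_1(x_1),
\]
which is \eqref{eq:Minkowski}.

In general, translate the domains so that both contain the origin. The domains
$\Omega_i+B_\e$ satisfy the interior ball condition. Their Minkowski
combination is $\Omega_\tau+B_\e$, which lies in $a\Omega_\tau$ for
$a=1+C\e$. By \eqref{eq:scaling} and the case just treated,
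\[
 a\,v_{\Omega_\tau}(x/a)\le v_{\Omega_\tau+B_\e}(x)
 \le(1-\tau)v_0(x_0)+\tau v_1(x_1).
\]
Letting $\e\to0$ proves \eqref{eq:Minkowski}. The last assertion of the
theorem is the case $\Omega_0=\Omega_1$.
\end{proof}

\begin{corollary}\label{cor:consequences}
Let $0<\Theta\le\pi/2$.
\begin{enumerate}
\item[(a)] The functional
$\Omega\mapsto\bigl(\int_\Omega|u_\Omega|\bigr)^{1/(n+2)}$ is concave under
Minkowski combinations of bounded convex domains.
\item[(b)] If $\Omega$ is smooth and uniformly convex and
$\min u_\Omega<c<0$, then $\{u_\Omega<c\}$ is strictly convex.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:Minkowski} and the Borell--Brascamp--Lieb
inequality \cite{BL} with exponent $1/2$.

For (b), assume $0\in\Omega$ and write $v=v_\Omega$. Suppose that $v$ is
constant on a segment $[x,y]\subset\Omega$ with $x\ne y$. Let $m$ be its
midpoint and $p$ a subgradient of $v$ at $m$. Then $p\cdot(x-y)=0$. Let $J$ be
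antisymmetric and $R_\e=e^{\e J}$. The support function of $\Omega$ is
positive and $C^2$ on the sphere, so
$\frac12(R_\e\Omega+R_{-\e}\Omega)\subset a\Omega$ with $a=1+C\e^2$. By
\eqref{eq:Minkowski}, \eqref{eq:scaling} and rotation invariance,
\[
 v(m)\ge a\,v\Bigl(\frac{R_\e x+R_{-\e}y}{2a}\Bigr)
 \ge v(m)+\frac\e2\,p\cdot J(x-y)-O(\e^2).
\]
Thus $p\cdot J(x-y)=0$ for every $J$, and so $p=0$. The segment therefore lies
in the minimum set of $v$.
\end{proof}

\begin{remark}\label{rem:exponent}
Let $0<\Theta\le\pi/2$ and $\Theta<(n-1)\pi/2$. Choose $a>0$ with
$(n-1)\arctan a-\arctan(1/a)\ge\Theta$. On the cone
$\Omega=\{(x',x_n):a|x'|<x_n<1\}$, the function
$\frac12(a|x'|^2-x_n^2/a)$ is a nonpositive subsolution. Hence
$0<-u_\Omega(0,x_n)\le x_n^2/(2a)$. It follows that $-(-u_\Omega)^\gamma$ is
not convex for any $\gamma>1/2$.
\end{remark}

\subsection{Proof of the classification theorem}

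\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Theta\le\pi/2$, then (ii) holds by Theorem~\ref{thm:positive}. If
$\Theta\ge(n-1)\pi/2$, then $u_\Omega$ is smooth in $\Omega$ \cite{WY14,Lu}. A
symmetric matrix with a nonpositive eigenvalue has phase less than
$(n-1)\pi/2$, so $D^2u_\Omega>0$. Since $r\mapsto-\sqrt{-r}$ is convex and
increasing, (ii) holds in this case too. The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. If (i) fails, then
$n\ge3$ and $\pi/2<\Theta<(n-1)\pi/2$. Theorem~\ref{thm:negative}, applied to
a union $G$ of two balls with disjoint closures, then shows that (iv) fails.
\end{proof}

\end{document}
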